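\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\red}{red}

\begin{document}

\title[Averaging over a Zero Cycle of Degree One]
{Averaging over a Zero Cycle of Degree One on a Principal Homogeneous Space}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{Primary 11E72; Secondary 20G15}

\begin{abstract}
We give a short proof of a theorem of Black: if $G$ is a connected linear
algebraic group over a perfect field of virtual cohomological dimension at most
$2$, and the Hasse principle holds for $G^{sc}$, then every principal homogeneous
space under $G$ with a zero cycle of degree one is trivial. Averaging over the
zero cycle produces an explicit cocycle in $G^{sc}$ to which the Hasse principle
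applies directly. The argument works over any perfect field.
\end{abstract}

\maketitle

\section*{Introduction}

This note concerns a question raised by Serre \cite[p.~192]{Serre}.

\medskip

\begin{description}
\item[Q] If a principal homogeneous space under a connected linear algebraic
group $G$ over a field $k$ carries a zero cycle of degree one, must it be trivial?
\end{description}

\medskip

Over number fields the answer is yes. Sansuc \cite{Sansuc} deduced this from the
Hasse principle of Kneser, Harder and Chernousov for simply connected groups.

Over a general field, the real places are replaced by the set $\Omega$ of
orderings of $k$, and the completions by the real closures $k_v$. Write $G^{sc}$
for the simply connected semisimple group attached to $G$. The \emph{Hasse
principle} for $G^{sc}$ is the injectivity of
\begin{equation}\label{HP}
H^1(k,G^{sc}) \to \prod_{v\in\Omega} H^1(k_v,G^{sc}).
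\end{equation}
Colliot-Th\'el\`ene conjectured that it holds when $k$ is perfect of virtual
cohomological dimension at most $2$, that is, when $k$ is perfect and
$k(\sqrt{-1})$ has cohomological dimension at most $2$. Bayer-Fluckiger and
Parimala \cite{BP95,BP98} established this for the classical types and for $F_4$
and $G_2$. Black \cite[Theorem 4.4]{Black} proved that, over such a field, the
Hasse principle for $G^{sc}$ implies a positive answer to {\bf Q} for $G$.

Later results on {\bf Q} have different hypotheses. Bhaskhar \cite{Bhaskhar} uses
$z$-extensions and norm principles to treat reductive groups of types $A$, $B$,
$C$ in characteristic not $2$. In \cite[Proposition 3.22]{CHHKPS} the field has
characteristic zero and $H^1$ is assumed to vanish for all simply connected
semisimple groups.

We give a simpler proof of Black's theorem, in the following form. It contains
her statement: no bound on the cohomological dimension is imposed, and only the
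kernel of \eqref{HP} is required to be trivial.

\begin{theorem}
Let $G$ be a connected linear algebraic group over a perfect field $k$, and
suppose that \eqref{HP} has trivial kernel. Then so does
\[
H^1(k,G) \to \prod_{i=1}^m H^1(L_i,G)
\]
for any finite extensions $L_1,\dots,L_m$ of $k$ with $\gcd_i\,[L_i:k]=1$.
\end{theorem}

Black's corollary follows by twisting, as in her paper.

\begin{corollary}
Let $G$ be a connected linear algebraic group over a perfect field $k$ of virtual
cohomological dimension at most $2$. Suppose that each simple factor of $G^{sc}$
is classical or has type $F_4$ or $G_2$. Then $H^1(k,G)\to\prod_i H^1(L_i,G)$ is
injective for any finite extensions $L_1,\dots,L_m$ of $k$ with
$\gcd_i\,[L_i:k]=1$.
\end{corollary}

The plan of lifting to a cover and applying the Hasse principle there is that of
Sansuc and Black. Black's proof, the only earlier one known to us, replaces $G$
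by a group $G^n\times T$ admitting a special covering \cite[Lemme 1.10]{Sansuc}.
It obtains some lift from the vanishing of a class in $H^2$. It then identifies
that lift by comparing classes over $L_i$, $k_v$ and $k_v\otimes L_i$, using
corestriction and a norm principle over real closed fields. Positive
characteristic is handled separately.

The observation made here is that the zero cycle itself singles out a lift,
given by the formula \eqref{formula}, which is already trivial over every real
closure. Nothing then has to be compared or corrected. Special coverings, $H^2$,
corestriction maps, extension of orderings and the case distinction all drop out,
and what remains is two short computations in a group. The averaging in
\eqref{formula} is the classical device behind the transfer and Gasch\"utz's
splitting theorem \cite{Gaschutz}. Lemma \ref{real} does the work of
\cite[Lemmas 4.2 and 4.3]{Black}, and shares with the first of them the idea of
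using the multiplicativity of a connecting map. No result of \cite{Black} or
\cite{Sansuc} is used in the proof.

\section{Algebraic Groups}\label{groups}

Throughout, $k$ is a perfect field, $\bar k$ is an algebraic closure, and
$\Gamma=\Gal(\bar k/k)$. Algebraic groups are smooth and linear.

Let $G$ be a connected $k$-group. Its unipotent radical $G^u$ is defined over
$k$, and $G^{\red}=G/G^u$ is reductive. By definition, $G^{sc}$ is the simply
connected cover of the derived group of $G^{\red}$.

A reductive group $G$ is the product of its derived group and its radical $Z$,
which is a central $k$-torus, and these two subgroups have finite intersection
\cite[\S 14.2]{Borel}. Multiplication therefore gives an isogeny
\begin{equation}\label{isogeny}
\pi\colon G^{sc}\times Z\to G .
\end{equation}
On $\bar k$-points, $\pi$ is surjective and $\Gamma$-equivariant. Its kernel there
is central, being a finite normal subgroup of a connected group. We work only
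with $\bar k$-points, so it does not matter whether $\pi$ is separable.

\section{Galois Cohomology and Zero Cycles}\label{cycles}

Our conventions are those of \cite[I.5]{Serre}. A \emph{cocycle} in $G$ is a
locally constant map $a\colon\Gamma\to G(\bar k)$ with
$a_{\sigma\tau}=a_\sigma\,\sigma(a_\tau)$. Its class in $H^1(k,G)$ is trivial if
and only if there is $g\in G(\bar k)$ with $a_\sigma=g\,\sigma(g)^{-1}$ for all
$\sigma$. The set $H^1(k,G)$ classifies right principal homogeneous spaces $X$
under $G$, and the class of $X$ becomes trivial over an extension $L$ exactly when
$X(L)\neq\emptyset$.

A connected unipotent group over a perfect field has trivial $H^1$
\cite[III.2.1, Proposition 6]{Serre}. Hence, for connected $G$, the exact
cohomology sequence shows that
\begin{equation}\label{unipotent}
H^1(k,G)\to H^1(k,G^{\red})\quad\text{has trivial kernel.}
\end{equation}

As $k$ is perfect, we may view a \emph{zero cycle} on $X$ as a
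$\Gamma$-invariant formal sum $\sum_{x\in S}n_x[x]$ of geometric points. Thus
$S\subset X(\bar k)$ is finite and $\Gamma$-stable, and the integers $n_x$ satisfy
$n_{\sigma x}=n_x$. The \emph{degree} is $\sum n_x$.

Suppose that $X$ has points $x_i\in X(L_i)$, where $\gcd_i\,[L_i:k]=1$. Choose
integers $r_i$ with $\sum r_i[L_i:k]=1$. Then
$\sum_i r_i\sum_\iota[\iota(x_i)]$, where $\iota$ runs over the $[L_i:k]$
embeddings of $L_i$ in $\bar k$ over $k$, is a zero cycle of degree one on $X$.

\section{Orderings of a Field}\label{orderings}

One fact about orderings is needed: for $v\in\Omega$, a real closure
$k_v\subset\bar k$ satisfies $[\bar k:k_v]=2$ \cite[Chapter 3, \S 2]{Scharlau}.
So $\Gal(\bar k/k_v)=\{1,\sigma\}$ with $\sigma^2=1$, and a cocycle $a$ in $G$
becomes trivial over $k_v$ as soon as $a_\sigma=g\,\sigma(g)^{-1}$ for some
$g\in G(\bar k)$. We allow $\Omega$ to be empty, in which case the target of
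\eqref{HP} is a point.

\section{Main Result}

For the two lemmas we fix the following data:
\begin{itemize}
\item a homomorphism of $k$-groups $\pi\colon H\to G$ such that
$H(\bar k)\to G(\bar k)$ is surjective with central kernel $\mu$;
\item a principal homogeneous space $X$ under $G$, with a zero cycle
$\sum_{x\in S}n_x[x]$ of degree one;
\item a point $p\in X(\bar k)$ and, for each $x\in S$, an element
$h_x\in H(\bar k)$ such that $x=p\,\pi(h_x)$.
\end{itemize}

\begin{lemma}\label{lift}
For each $\sigma\in\Gamma$, the factors of the product
\begin{equation}\label{formula}
b_\sigma=\prod_{x\in S}\bigl(h_{\sigma x}\,\sigma(h_x)^{-1}\bigr)^{n_x}
\end{equation}
commute. The map $b$ is a cocycle in $H$, and $\sigma p=p\,\pi(b_\sigma)$.
\end{lemma}

\begin{proof}
Consider a family $(u_x)_{x\in S}$ contained in a single coset of $\mu$, say
$u_x=c\,\epsilon_x$ with $\epsilon_x\in\mu$. Its members commute. Since
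$\sum n_x=1$, its \emph{average}
\[
\langle u_x\rangle:=\prod_{x\in S}u_x^{n_x}=c\prod_{x\in S}\epsilon_x^{n_x}
\]
lies in the same coset. If $(w_x)$ is also contained in a single coset of $\mu$,
then
\begin{equation}\label{rules}
\langle c\rangle=c,\qquad
\langle u_xw_x\rangle=\langle u_x\rangle\langle w_x\rangle,\qquad
\langle u_{\tau x}\rangle=\langle u_x\rangle\quad(\tau\in\Gamma).
\end{equation}
The second rule holds because $\mu$ is central, and the third because
$n_{\tau x}=n_x$.

Put $u_\sigma(x)=h_{\sigma x}\,\sigma(h_x)^{-1}$. Applying $\sigma$ to
$x=p\,\pi(h_x)$ gives $p\,\pi(h_{\sigma x})=(\sigma p)\,\pi(\sigma(h_x))$, that is,
\begin{equation}\label{coset}
\sigma p=p\,\pi(u_\sigma(x))\qquad\text{for every }x\in S.
\end{equation}
For fixed $\sigma$, the elements $u_\sigma(x)$ therefore lie in one coset of $\mu$.
So they commute, $b_\sigma$ is their average, and $\sigma p=p\,\pi(b_\sigma)$.
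Averaging the identity
\[
u_{\sigma\tau}(x)=u_\sigma(\tau x)\,\sigma(u_\tau(x))
\]
by means of \eqref{rules} gives $b_{\sigma\tau}=b_\sigma\,\sigma(b_\tau)$. Finally,
$b$ is locally constant because the finitely many $x$ and $h_x$ are defined over
a finite Galois extension of $k$.
\end{proof}

\begin{lemma}\label{real}
If $\sigma\in\Gamma$ and $\sigma^2=1$, then $b_\sigma=h\,\sigma(h)^{-1}$ for some
$h\in H(\bar k)$.
\end{lemma}

\begin{proof}
Since $\sum n_x$ is odd, $\sigma$ fixes some $y\in S$. Replacing $p$ by $y$ and
each $h_x$ by $h_y^{-1}h_x$ changes $u_\sigma(x)$ into
$h_y^{-1}u_\sigma(x)\,\sigma(h_y)$. By \eqref{rules} it changes $b_\sigma$ into
$h_y^{-1}b_\sigma\,\sigma(h_y)$, which does not affect the assertion. So we may
assume that $\sigma p=p$. Then every $u_\sigma(x)$ lies in $\mu$, by
\eqref{coset}.

Let $D\supset\mu$ be the group of those $h\in H(\bar k)$ for which $\sigma$ fixes
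$\pi(h)$. The map $d(h)=h\,\sigma(h)^{-1}$ sends $D$ into the central subgroup
$\mu$, and so is a homomorphism on $D$:
\[
d(hh')=h\,d(h')\,\sigma(h)^{-1}=d(h)\,d(h').
\]
Now group the factors of \eqref{formula} according to the orbits of $\sigma$ on
$S$.
\begin{itemize}
\item If $\sigma x=x$, then $h_x\,\sigma(h_x)^{-1}=u_\sigma(x)\in\mu$. So
$h_x\in D$, and the orbit $\{x\}$ contributes $d(h_x)^{n_x}$.
\item If $\sigma x\neq x$, then
$u_\sigma(\sigma x)=h_x\,\sigma(h_{\sigma x})^{-1}=\sigma(u_\sigma(x))^{-1}$. So
the orbit $\{x,\sigma x\}$ contributes $d(u_\sigma(x))^{n_x}$.
\end{itemize}
All these contributions lie in the group $d(D)$, and hence so does $b_\sigma$.
\end{proof}

The theorem follows by applying the lemmas to the isogeny \eqref{isogeny}.

\begin{theorem}\label{main}
Let $G$ be a connected linear algebraic group over a perfect field $k$, and
suppose that \eqref{HP} has trivial kernel. Then so does
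\[
H^1(k,G) \to \prod_{i=1}^m H^1(L_i,G)
\]
for any finite extensions $L_1,\dots,L_m$ of $k$ with $\gcd_i\,[L_i:k]=1$.
\end{theorem}

\begin{proof}
By \eqref{unipotent} we may replace $G$ by $G^{\red}$, which leaves $G^{sc}$
unchanged. Let $X$ represent a class in the kernel. By Section \ref{cycles}, it
has a zero cycle $\sum_{x\in S}n_x[x]$ of degree one. Take $H=G^{sc}\times Z$ and
$\pi$ as in \eqref{isogeny}, and choose $p$ and $h_x=(s_x,z_x)$ as above. Write
$b=(b',b'')$ for the cocycle of Lemma \ref{lift}.

By Lemma \ref{real} and Section \ref{orderings}, the cocycle $b'$ in $G^{sc}$
becomes trivial over every $k_v$. The hypothesis thus gives
$s\in G^{sc}(\bar k)$ with $b'_\sigma=s\,\sigma(s)^{-1}$ for all
$\sigma\in\Gamma$. Since $Z$ is commutative and $n_{\sigma x}=n_x$, the second
component of \eqref{formula} reads $b''_\sigma=z\,\sigma(z)^{-1}$, where
$z=\prod_x z_x^{n_x}$.

Put $h=(s,z)$. For all $\sigma\in\Gamma$ we have $b_\sigma\,\sigma(h)=h$, and
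therefore
\[
\sigma\bigl(p\,\pi(h)\bigr)=p\,\pi\bigl(b_\sigma\,\sigma(h)\bigr)=p\,\pi(h).
\]
So $p\,\pi(h)$ is a $k$-rational point of $X$.
\end{proof}

For the corollary we use the theorem of Bayer-Fluckiger and Parimala
(\cite[Theorem 10.1]{BP98}; see \cite{BP95} for fields without orderings). It
states that \eqref{HP} is injective if $k$ is perfect of virtual cohomological
dimension at most $2$ and each simple factor of $G^{sc}$ is classical or has type
$F_4$ or $G_2$. Here \emph{classical} means of type $A$, $B$, $C$ or $D$, with
trialitarian $D_4$ excluded.

\begin{corollary}
Let $G$ be a connected linear algebraic group over a perfect field $k$ of virtual
cohomological dimension at most $2$. Suppose that each simple factor of $G^{sc}$
is classical or has type $F_4$ or $G_2$. Then $H^1(k,G)\to\prod_i H^1(L_i,G)$ is
injective for any finite extensions $L_1,\dots,L_m$ of $k$ with
$\gcd_i\,[L_i:k]=1$.
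\end{corollary}

\begin{proof}
Let $a$ be a cocycle in $G$, and let ${}_aG$ be the corresponding inner twist of
$G$. Twisting \cite[I.5.3, Proposition 35]{Serre} commutes with restriction, so
it identifies the fibre containing $[a]$ with the kernel of
$H^1(k,{}_aG)\to\prod_i H^1(L_i,{}_aG)$. The group $({}_aG)^{sc}$ is an inner form
of $G^{sc}$, so its simple factors have the same types, and the theorem of
Bayer-Fluckiger and Parimala applies to it. By Theorem \ref{main}, the kernel is
trivial.
\end{proof}

\end{document}
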